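\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\et}{\text{\'et}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\gr}{\mathrm{gr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Optimal isogenies of log $p$-divisible groups]{Optimal isogenies to completely slope divisible log $p$-divisible groups}
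\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Oort--Zink and Inoue, a (log) $p$-divisible group with constant Newton polygon over a noetherian normal base is isogenous to a completely slope divisible one. We find the best bound for the degree of this isogeny for every Newton polygon. In height $h$ the best bound is $p^{\lfloor (h-1)^2/8\rfloor}$. We also replace normality in the existence theorem, and log regularity in Inoue's extension theorem, by necessary and sufficient conditions.
\end{abstract}

\maketitle

\section{Introduction}

A $p$-divisible group, or a log $p$-divisible group, $G$ in characteristic $p$ is \emph{completely slope divisible} if there are integers $s\geq r_1>\dots>r_m\geq 0$ with $s>0$ and a filtration $0=G_0\subset\dots\subset G_m=G$ by (log) $p$-divisible subgroups such that $p^{-r_i}\Fr^s\colon G_i\to G_i^{(p^s)}$ is an isogeny inducing an isomorphism on $G_i/G_{i-1}$. Building on \cite{zin01}, Oort and Zink showed that a $p$-divisible group of height $h$ with constant Newton polygon over an integral normal noetherian scheme has an isogeny to a completely slope divisible one, of degree at most an unspecified constant $N(h)$ \cite[Theorem 2.1]{oz02}. Inoue proved two logarithmic versions. Such an isogeny exists for log $p$-divisible groups over a locally noetherian normal base \cite[Corollary 3.7]{ino}. Over a log regular base, such an isogeny given on a dense open subscheme extends to the whole base \cite[Theorem 5.4]{ino}.

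In this paper, we bring these results to an optimal form, starting with the degree. Let $\nu$ be a Newton polygon with slopes $1\geq\lambda_1>\dots>\lambda_m\geq 0$ of multiplicities $h_1,\dots,h_m$. Put $d_i=\lambda_ih_i$, $c_i=h_i-d_i$, and
\[
g_i=\frac{c_id_i}{h_i},\qquad \delta_i=\frac{c_id_i-h_i+\gcd(c_i,d_i)}{2}.
\]
Starting from $t_m=0$, define
\begin{equation}\label{def t}
t_i=\max_{j\in\bZ_{\geq 0}}\bigl(\lfloor t_{i+1}+g_{i+1}+j\lambda_{i+1}\rfloor-j\lambda_i\bigr),
\qquad e(\nu)=\sum_{i=1}^m(\delta_i+h_it_i).
\end{equation}

\begin{thm}[see Section \ref{sec 3}]\label{thm A}
Let $S$ be an integral normal fs log scheme over $\bF_p$, and let $G$ be a log $p$-divisible group over $S$ with constant Newton polygon $\nu$.
\begin{enumerate}
\item Among the isogenies from $G$ to completely slope divisible log $p$-divisible groups, there is one through which all the others factor. Its degree is at most $p^{e(\nu)}$.
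\item For every $p$ and every $\nu$, the degree equals $p^{e(\nu)}$ for some classical $p$-divisible group over a field.
\item The maximum of $e(\nu)$ over all $\nu$ of height $h$ is $\lfloor (h-1)^2/8\rfloor$.
\end{enumerate}
In particular, the optimal constant of Oort--Zink is $N(h)=p^{\lfloor (h-1)^2/8\rfloor}$.
\end{thm}

The closest earlier bounds concern the isogeny to a minimal $p$-divisible group over an algebraically closed field (see \cite{yu10}). Viehmann computed its degree when the $a$-number is one \cite[\S 4]{vie08}, and Lau--Nicole--Vasiu found the optimal exponent of its kernel \cite[Theorem 1.5]{lnv13}. The isoclinic case of Theorem \ref{thm A} is close to these results. With several slopes, the smallest geometric isogeny need not descend to an imperfect field, and the numbers $t_i$ take this into account. For example, for the slopes $(1,\frac12,\frac12,\frac12,\frac12)$, degree $p$ suffices over a perfect field, whereas $e(\nu)=2$.

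Next, we determine the bases over which isogenies extend. We call an fs log scheme $S$ over $\bF_p$ \emph{$p$-closed} if, for every strict \'etale $T\to S$, a section of $\cM_T^{\gp}$ which is a $p$-th power on a dense open subscheme of $T$ is a $p$-th power.

\begin{thm}[see Section \ref{sec 4}]\label{thm B}
Let $S$ be a reduced fs log scheme over $\bF_p$ which locally has finitely many irreducible components. The following are equivalent.
\begin{enumerate}
\item $S$ is normal and $p$-closed.
\item Let $T\to S$ be strict \'etale, $U\subset T$ be a dense open subscheme, and $G$ be a log $p$-divisible group over $T$ with constant Newton polygon. Then every isogeny $G|_U\to H_U$ with $H_U$ completely slope divisible extends uniquely to an isogeny $G\to H$ with $H$ completely slope divisible.
\end{enumerate}
\end{thm}

Log regular log schemes satisfy (1), and so do many others (Example \ref{examples}). Thus Theorem \ref{thm B} contains \cite[Theorem 5.4]{ino}, and its proof needs no resolution of toric singularities. The constancy of the Newton polygon is not listed among the hypotheses there, but it is used in the proof, and on a connected base it is forced by the conclusion.

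Finally, we consider the existence theorem over a general base. To $G$ we attach a $\bQ_p$-local system $\bV(G)$ in the pro-\'etale topology (Construction \ref{local system}).

\begin{thm}[see Section \ref{sec 5}]\label{thm C}
Let $S$ be a qcqs fs log scheme over $\bF_p$.
\begin{enumerate}
\item A log $p$-divisible group $G$ over $S$ with constant Newton polygon is isogenous to a completely slope divisible one if and only if $\bV(G)$ has a $\bZ_p$-lattice.
\item Suppose that $S$ has finitely many irreducible components. Then $S$ is geometrically unibranch if and only if, for every strict smooth $T\to S$ with $T$ qcqs, every log $p$-divisible group over $T$ with constant Newton polygon is isogenous to a completely slope divisible one.
\end{enumerate}
\end{thm}

The local system is a form of the torsor of Caraiani--Scholze, who relate non-compact monodromy to the non-normal counterexample of Oort--Zink \cite[Proposition 4.3.13, Remark 4.3.14]{cs17}. Part (1) is a short deduction from their result.

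Section \ref{sec 2} collects preliminaries. The three theorems are proved in Sections \ref{sec 3}, \ref{sec 4} and \ref{sec 5}, in this order.

\subsection*{Notation and convention}\noindent
\begin{enumerate}
\item All schemes are over $\bF_p$. They are not assumed to be noetherian. We write qcqs for quasi-compact and quasi-separated, and $Z^{\pf}$ for the perfection of $Z$.
\item For log schemes and log $p$-divisible groups we follow \cite{ino}. Scheme-theoretic properties of a log scheme $S$ refer to the underlying scheme $\mathring S$.
\item The degree of an isogeny is the order of its kernel.
\item Dieudonn\'e modules are covariant, so that slopes are slopes of $V$.
\end{enumerate}

\section{Preliminaries on log $p$-divisible groups and isogenies}\label{sec 2}

\subsection{Log $p$-divisible groups}
Isogenies from a log $p$-divisible group correspond to its log finite subgroup schemes \cite[Lemma 2.32]{ino}. We shall also use the following facts.

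\begin{prop}[Inoue]\label{inoue}
Let $G$ be a log $p$-divisible group with constant Newton polygon over an fs log scheme $S$.
\begin{enumerate}
\item There is a unique exact sequence $0\to G^0\to G\to G^{\et}\to 0$ in which $G^0$ is a classical formal $p$-divisible group and $G^{\et}$ is a classical \'etale one.
\item $G$ is completely slope divisible if and only if $G^0$ is.
\item An isogeny $f\colon G\to H$ induces isogenies $f^0$ and $f^{\et}$, and the sequence $0\to\Ker f^0\to\Ker f\to\Ker f^{\et}\to 0$ is exact.
\end{enumerate}
\end{prop}

\begin{proof}
In \cite{ino}, see Lemma 2.30 for (1), Proposition 3.4 and the proof of Corollary 3.6 for (2), and the proof of Proposition 2.33 for (3).
\end{proof}

\subsection{A finite scheme of isogenies}
Let $s\geq1$ be an integer such that all $s\lambda_i$ are integers. A $p$-divisible group with constant Newton polygon $\nu$ is called \emph{$s$-divisible} if it is completely slope divisible with respect to $s$ and $r_i=s\lambda_i$. The next proposition reorganizes the argument of \cite[\S2]{oz02}.

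\begin{prop}\label{finite}
Let $X$ be a $p$-divisible group with constant Newton polygon $\nu$ over a scheme $Z$. The functor sending $Z'\to Z$ to the set of finite locally free subgroups $B\subset X_{Z'}$ of order $p^n$ with $X_{Z'}/B$ $s$-divisible is represented by a finite $Z$-scheme $Q_{s,n}(X)$ of finite presentation.
\end{prop}

\begin{proof}
We first show that, for a group $Y$ with constant Newton polygon $\nu$, being $s$-divisible is represented by a finitely presented closed subscheme of the base. The quasi-isogeny $\Phi=p^{-s\lambda_m}\Fr^s$ is an isogeny if and only if $\Fr^s$ kills $Y[p^{s\lambda_m}]$. This is a condition of the required kind, and we impose it. The $\Phi$-\'etale parts of the geometric fibers then have height $h_m$. By \cite[Corollary 1.9]{oz02}, there is an exact sequence of $p$-divisible groups
\[
0\to Y^{\Phi\text{-nil}}\to Y\to Y^{\Phi}\to 0,
\]
compatible with base change, where $Y^\Phi$ is the $\Phi$-\'etale part. Now $Y$ is $s$-divisible if and only if $Y^{\Phi\text{-nil}}$ is. The latter has $m-1$ slopes, so we conclude by induction.

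Subgroups of order $p^n$ lie in $X[p^n]$, and they are parametrized by a finitely presented closed subscheme of a Grassmannian. Hence $Q_{s,n}(X)$ is proper and of finite presentation. Its geometric fibers are finite by \cite[Lemma 2.5]{oz02}, so it is finite.
\end{proof}

\begin{cor}\label{classical ext}
Suppose in addition that $Z$ is integral and normal, with generic point $\eta$. Let $B_\eta\subset X_\eta$ be a finite subgroup with completely slope divisible quotient. Then its schematic closure $B$ is the unique finite locally free subgroup of $X$ extending $B_\eta$, and $X/B$ is completely slope divisible.
\end{cor}

\begin{proof}
An $\eta$-point of a finite $Z$-scheme extends to a section, so Proposition \ref{finite} gives an extension with completely slope divisible quotient. Any flat extension is the schematic closure.
\end{proof}

\section{The optimal degree}\label{sec 3}

Let $X$ be a $p$-divisible group over a perfect field, $M$ be its Dieudonn\'e module, and $N=M[1/p]=\bigoplus N_i$ be the slope decomposition. Finite subgroups of $X$ correspond to lattices $L\supset M$ stable under $F$ and $V$, and the order of the subgroup is $p^{\length(L/M)}$. The kernel of $\Fr^j$ corresponds to $V^{-j}M$.

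We call a lattice $L$ stable under $F$ and $V$ \emph{slope divisible} if $L=\bigoplus(L\cap N_i)$ and there is $s\geq1$ with $V^s(L\cap N_i)=p^{s\lambda_i}(L\cap N_i)$ for all $i$. By \cite[Proposition 1.3]{oz02}, these are the lattices of completely slope divisible groups. Over any field, complete slope divisibility can be checked after a field extension, by Proposition \ref{finite} with $n=0$.

Since $\lambda_i>\lambda_{i+1}$, the maximum in \eqref{def t} exists, and
\begin{equation}\label{t bounds}
t_i\in\bZ+\bZ\lambda_i,\qquad 0\leq t_i\leq t_{i+1}+g_{i+1}.
\end{equation}

\subsection{Isoclinic Dieudonn\'e modules}
The two lemmas in this subsection are variants of results in \cite[\S4]{vie08} and \cite[\S5]{lnv13}. We give direct proofs.

Let $k$ be an algebraically closed field and $M$ be an isoclinic Dieudonn\'e module over $k$, with invariants $\lambda,h,g,\delta$ as in the introduction. Write $\lambda=r/s$ in lowest terms, and put $r'=s-r$, $\ell=h/s$ and $\Phi=p^{-r}V^s$. For $t\in\bQ$, put
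\[
M^{\geq t}=\sum_{a,b\in\bZ,\ a+b\lambda\geq t}p^aV^bM.
\]
This is a lattice, because $\Phi$ preserves some lattice in $M[1/p]$. We have $p^aV^bM^{\geq t}=M^{\geq t+a+b\lambda}$, so $M^{\geq t}$ is slope divisible.

\begin{lem}\label{isoclinic upper}
(1) For $t\in\frac1s\bZ_{\geq0}$, we have $\length(M^{\geq -t}/M)\leq\delta+ht$.

(2) For $t>g-1$, we have $M^{\geq t}\subset M$.
\end{lem}

\begin{proof}
If $\lambda\in\{0,1\}$, then $M^{\geq t}=p^{\lceil t\rceil}M$ and $g=\delta=0$, so both claims hold. Assume $0<\lambda<1$. The $k$-vector spaces $\gr^n=M^{\geq n/s}/M^{\geq(n+1)/s}$ are permuted transitively by the operators $p^aV^b$, so each has dimension $\ell$. It therefore suffices to prove (1) for $t=0$.

Let $A_n\subset\gr^n$ be the image of $M\cap M^{\geq n/s}$. By definition, $\gr^0=\sum_{j\in\bZ}\Phi^jA_0$. The dimension of $A_0+\Phi A_0+\dots+\Phi^{j-1}A_0$ increases strictly with $j$ until this sum is $\Phi$-stable. Hence this dimension is at least $\min(j,\ell)$.

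Let $\rho(n)$ be the number of pairs $(a,b)\in\bZ_{\geq0}^2$ with $ar+br'=n$. For each such pair, $V^aF^bA_0\subset A_n$. Consecutive pairs differ by $(r',-r)$, and $V^{r'}F^{-r}=\Phi$. Therefore
\begin{equation}\label{dim A}
\dim A_n\geq\min(\rho(n),\ell).
\end{equation}
For $j\geq0$, we have $\rho(n)>j$ if and only if $n-jrr'$ lies in the monoid generated by $r$ and $r'$. This monoid omits $(r-1)(r'-1)/2$ non-negative integers, and the largest integer outside it is $rr'-s$. So the largest integer $n$ with $\rho(n)<\ell$ is $\ell rr'-s=s(g-1)$. Thus $A_n=\gr^n$ for all $n>s(g-1)$, which gives (2). Moreover,
\begin{align*}
\length(M^{\geq0}/M)&=\sum_{n\geq0}(\ell-\dim A_n)\leq\sum_{j=0}^{\ell-1}\#\{n\geq0\mid\rho(n)\leq j\}\\
&=\sum_{j=0}^{\ell-1}\Bigl(jrr'+\frac{(r-1)(r'-1)}2\Bigr)=\delta.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{isoclinic lower}
Suppose that $k\neq\overline{\bF}_p$. For any given $\lambda$ and $h$, there is an $M$ with the following properties.
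\begin{enumerate}
\item Equality holds in Lemma \ref{isoclinic upper} (1).
\item $M^{\geq g-1}\not\subset M$.
\item Every slope divisible lattice containing $M$ contains $M^{\geq0}$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\lambda\in\{0,1\}$, any $M$ will do. Otherwise, take any $M'$ with the given invariants and put $L=M'^{\geq0}$. Since $\Phi L=L$, there is a basis $v_1,\dots,v_h$ of $L$ fixed by $\Phi$. Choose $y\in k$ transcendental over $\bF_p$ and put $v=\sum_i[y^i]v_i$. The elements $y^i$ are linearly independent over $\overline{\bF}_p$. By Moore's determinant,
\begin{equation}\label{moore}
v,\ \Phi^nv,\ \dots,\ \Phi^{(h-1)n}v\quad\text{is a basis of $L$ for every $n\geq1$.}
\end{equation}
Let $M=\sum_{a,b\geq0}W(k)V^aF^bv$. By \eqref{moore}, $M$ is a lattice, $M^{\geq0}=L$, and (3) holds. Also, the images of $v,\Phi v,\dots,\Phi^{\ell-1}v$ form a basis of $\gr^0$.

Call $ar+br'$ the weight of $V^aF^bv$. For $n<\ell rr'$ we have $\rho(n)\leq\ell$, so the $\rho(n)$ vectors of weight $n$ have linearly independent images in $\gr^n$. Since $p=VF$, every element of $M$ is a convergent sum $\sum[x_{ab}]V^aF^bv$ with $x_{ab}\in k$. Suppose that it lies in $M^{\geq n/s}$ with $n<\ell rr'$. Looking at the non-zero terms of lowest weight, we see that $x_{ab}=0$ in all weights less than $n$. Thus $\dim A_n=\rho(n)$ for $n<\ell rr'$, and \eqref{dim A} is an equality for all $n$. The previous proof now gives (1) and (2).
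\end{proof}

\subsection{The upper bound}
For $1\leq i\leq m$ and $j\geq0$, put
\[
q_{i,j}=\lfloor t_i+g_i+j\lambda_i\rfloor,
\]
so that $t_i=\max_j(q_{i+1,j}-j\lambda_i)$ for $i<m$.

\begin{prop}\label{upper}
Let $X$ be a $p$-divisible group with Newton polygon $\nu$ over a field $K$. There is a finite subgroup $B\subset X$ of order at most $p^{e(\nu)}$ such that $X/B$ is completely slope divisible.
\end{prop}

\begin{proof}
We construct a slope divisible lattice over $\overline K$ and then show that the corresponding subgroup is defined over $K$.

By \cite[Corollary 13]{zin01}, there is a filtration $0=X_0\subset\dots\subset X_m=X$ over $K$ with $X_i/X_{i-1}$ isoclinic of slope $\lambda_i$. Let $M\subset N=\bigoplus N_i$ be the Dieudonn\'e module of $X_{\overline K}$, and put $N_{\leq i}=N_1\oplus\dots\oplus N_i$. The module of $X_i$ is $M\cap N_{\leq i}$, and the module $M_i$ of $X_i/X_{i-1}$ is its projection to $N_i$. Put
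\[
M_*=\bigoplus M_i,\qquad P_i=M_i^{\geq-t_i},\qquad P=\bigoplus P_i.
\]
The lattice $P$ is slope divisible. We claim that, for all $j\geq0$,
\begin{equation}\label{sandwich}
P_i\subset p^{-q_{i,j}}V^jM_i,\qquad p^{-q_{i,j}}V^jM_a\subset P_a\quad(a<i).
\end{equation}
The first inclusion follows from Lemma \ref{isoclinic upper} (2), since $q_{i,j}-j\lambda_i-t_i>g_i-1$. For the second, note that $t_a+j\lambda_a\geq q_{a+1,j}$, and hence $q_{a,j}\geq q_{a+1,j}$. So $t_a+j\lambda_a\geq q_{i,j}$ whenever $a<i$, as required.

Let $\mathcal U$ be the group of linear automorphisms of $N$ which preserve the $N_{\leq i}$ and induce the identity on the graded pieces. By \eqref{sandwich}, an element of $\mathcal U$ which stabilizes $V^jM_*$ for some $j\geq0$ also stabilizes $P$.

Choose a basis of $M_i$ such that $VM_i$ is spanned by some of the basis vectors and $p$ times the others. Lift the former to $V(M\cap N_{\leq i})$ and the latter to $M\cap N_{\leq i}$. This defines $w\in\mathcal U$ with $wM_*=M$ and $wVM_*\subset VM$. Comparing colengths gives $wVM_*=VM$.

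Write $\psi(w)=VwV^{-1}$. Then $\psi(w)^{-1}w$ stabilizes $VM_*$. So $\psi^{j+1}(w)^{-1}\psi^j(w)$ stabilizes $V^{j+1}M_*$, and hence $P$. Thus $\psi^j(w)P$ is independent of $j\geq0$. On the other hand, $\psi^j(w)\to1$, because $\psi$ has slope $\lambda_a-\lambda_i>0$ on $\Hom(N_i,N_a)$ for $a<i$. We conclude that $wP=P$. Therefore $P\supset M$, and by Lemma \ref{isoclinic upper} (1),
\[
\length(P/M)=\length(P/M_*)\leq e(\nu).
\]

It remains to descend the subgroup to $K$. In the sum defining $P_i$, the terms $p^aV^{-b}M_i$ with $b\geq0$ suffice. Indeed, their sum is stable under $\Phi^{-1}$, hence under $\Phi$, since $\Phi$ preserves volumes of lattices in $N_i$. The lattice $M_i+p^aV^{-b}M_i$ corresponds to the subgroup $\Ker(p^{-a}\Fr^b)$ if $a\leq0$, and to $p^a\Ker(\Fr^b)$ if $a>0$. So $P_i$ corresponds to a subgroup of $X_i/X_{i-1}$ defined over $K$. By \eqref{sandwich}, this subgroup is killed by $p^{q_{i,0}}$. Let $B_i$ be its preimage in $X_i[p^{q_{i,0}}]$. As a subgroup of $X_i$, it corresponds to the lattice
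\[
w\Bigl(P_i\oplus\bigoplus_{a<i}p^{-q_{i,0}}M_a\Bigr).
\]
By \eqref{sandwich}, the sum of these lattices is $wP=P$. Hence $B=\sum_iB_i$ has the required properties.
\end{proof}

\subsection{The lower bound}
We use Zink's windows. Let $K$ be a field and $\Lambda$ be a Cohen ring of $K$ with a Frobenius lift $\sigma$. There is a unique $\sigma$-equivariant lift $\Lambda\to W(K^{\pf})$ of $K\subset K^{\pf}$. A \emph{window} consists of a finite free $\Lambda$-module $\mathbf M$, a submodule $\mathbf Q\supset p\mathbf M$, and a $\sigma$-linear endomorphism $F$ of $\mathbf M$ such that $F(\mathbf Q)$ generates $p\mathbf M$. Then $\mathbf M\otimes W(K^{\pf})$ is a Dieudonn\'e module in which the image of $V$ is $\mathbf Q\otimes W(K^{\pf})$. The window is \emph{nilpotent} if $V$ is topologically nilpotent. By \cite[Theorem 1.6]{zin01w} and \cite[Theorem 103]{zin02}, the category of nilpotent windows is equivalent to that of formal $p$-divisible groups over $K$, compatibly with Dieudonn\'e modules over $K^{\pf}$.

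The role of the Frobenius twists of $\Hom(M_{i+1},M_i)$ below was suggested by Chai's study of extensions with two slopes \cite{chai}.

\begin{prop}\label{lower}
For every $\nu$, there is a $p$-divisible group $X$ over a field, with Newton polygon $\nu$, such that every isogeny from $X$ to a completely slope divisible group has degree at least $p^{e(\nu)}$.
\end{prop}

\begin{proof}
Removing the slope $0$ does not change $e(\nu)$, and an \'etale direct factor can be added to $X$ afterwards. So we assume that $\lambda_m>0$.

Choose modules $M_i\subset N_i$ over $k$ as in Lemma \ref{isoclinic lower}, of slope $\lambda_i$ and height $h_i$. Write $F_0,V_0$ for the operators on $M_*=\bigoplus M_i$. For $i<m$, let $(\varepsilon_{i,\alpha})_\alpha$ be a basis of $\Hom_{W(k)}(M_{i+1},M_i)$. Take variables $x_{i,\alpha}$ and put $K=k(x_{i,\alpha})$. Let $\Lambda$ be the completion of $W(k)[x_{i,\alpha}]_{(p)}$, with $\sigma(x_{i,\alpha})=x_{i,\alpha}^p$. Its map to $W'=W(K^{\pf})$ sends $x_{i,\alpha}$ to $[x_{i,\alpha}]$. Put $n_i=\sum_\alpha x_{i,\alpha}\varepsilon_{i,\alpha}$. Then
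\[
\mathbf M=M_*\otimes\Lambda,\qquad\mathbf Q=V_0M_*\otimes\Lambda,\qquad F=\Bigl(1+\sum_in_i\Bigr)F_0
\]
is a nilpotent window. The operator $F$ preserves the filtration given by the $N_{\leq i}$ and induces $F_0$ on the graded pieces. So the associated group $X$ over $K$ has Newton polygon $\nu$.

Let $X\to Y$ be an isogeny over $K$ with $Y$ completely slope divisible, and let $L\supset M_*\otimes W'$ be the Dieudonn\'e module of $Y$ over $K^{\pf}$. Over $\overline K$, the $i$-th graded piece of $L$ is spanned by vectors fixed by a power of $\Phi$. These vectors lie in $N_i$, as $k$ is algebraically closed. So this graded piece is $L_i\otimes W'$ for a slope divisible lattice $L_i$ with $M_i\subset L_i\subset N_i$. We claim that
\begin{equation}\label{hom}
\Hom_{W(k)}(V_0^jM_{i+1},V_0^jM_i)\subset\Hom_{W(k)}(L_{i+1},L_i)\qquad(j\geq0).
\end{equation}

To see this, pass to the subquotient $(N_{\leq i+1}/N_{\leq i-1})\otimes W'$, on which $F=(1+n_i)F_0$. Write $\psi(u)=V_0uV_0^{-1}$ for $u\in\Hom(N_{i+1},N_i)\otimes W'$. The graph of $u$ is $F$-stable if and only if $u=\psi^{-1}(u)+n_i$. Hence the part of slope $\lambda_{i+1}$ is the graph of
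\[
u=-\sum_{j\geq1}\psi^j(n_i)=-\sum_{j\geq1}\sum_\alpha\,[x_{i,\alpha}^{1/p^j}]\,\psi^j(\varepsilon_{i,\alpha}).
\]
As $L$ is slope divisible, the lattice induced by $VL$ on this subquotient is
\[
(V_0L_i\otimes W')\oplus(1+u)(V_0L_{i+1}\otimes W').
\]
But $VL$ is the base change of the submodule $\mathbf Q_Y$ in the window of $Y$. Since $W'$ is flat over $\Lambda$, the displayed lattice is defined over $\Lambda$. So there is $u'\in\Hom(N_{i+1},N_i)\otimes\Lambda$ with
\[
u-u'\in\Hom_{W(k)}(V_0L_{i+1},V_0L_i)\otimes W'.
\]
The Teichm\"uller lifts of the monomials with exponents in $\bZ[1/p]\cap[0,1)$ form a topological $\Lambda$-basis of $W'$. Taking the coefficient of $[x_{i,\alpha}^{1/p^j}]$, we find that $\psi^j(\varepsilon_{i,\alpha})$ maps $V_0L_{i+1}$ into $V_0L_i$ for all $j\geq1$. Applying $\psi^{-1}$ gives \eqref{hom}.

We now show that $L_i\supset M_i^{\geq-t_i}$, by descending induction on $i$. For $i=m$, this is Lemma \ref{isoclinic lower} (3). Assume it for $i+1$, fix $j\geq0$, and put $q=q_{i+1,j}$. Since $q-1-j\lambda_{i+1}-t_{i+1}\leq g_{i+1}-1$, Lemma \ref{isoclinic lower} (2) gives
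\[
L_{i+1}\not\subset p^{1-q}V_0^jM_{i+1}.
\]
So $L_{i+1}$ contains $p^{-q}$ times a primitive vector of $V_0^jM_{i+1}$. By \eqref{hom}, $L_i\supset p^{-q}V_0^jM_i$. Applying Lemma \ref{isoclinic lower} (3) to $p^qV_0^{-j}L_i$, we obtain $L_i\supset M_i^{\geq-q+j\lambda_i}$. Choosing $j$ with $q_{i+1,j}-j\lambda_i=t_i$ completes the induction.

Finally, Lemma \ref{isoclinic lower} (1) gives $\sum_i\length(L_i/M_i)\geq e(\nu)$, and the left side is $\log_p$ of the degree of $X\to Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm A}]
(1) Let $\eta$ be the generic point. Slope divisible lattices are closed under finite intersections. So, by Proposition \ref{upper}, there is a smallest finite subgroup $B_\eta\subset G^0_\eta$ with completely slope divisible quotient, and its order is at most $p^{e(\nu)}$. Let $B\subset G^0$ be its closure. By Corollary \ref{classical ext} and Proposition \ref{inoue}, $G/B$ is completely slope divisible. If $f$ is any isogeny from $G$ to a completely slope divisible group, then $\Ker f^0$ contains $B_\eta$, and hence $B$.

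(2) This is Proposition \ref{lower}.

(3) For the upper bound we may assume $\lambda_m>0$. If $\lambda_i<1$, then $c_id_i\leq h_i^2/4$ and $\gcd(c_i,d_i)\leq h_i/2$, so $8\delta_i\leq h_i^2-2h_i$. If $\lambda_1=1$, then $8\delta_1=0\leq h_1^2-2h_1+1$. By \eqref{t bounds}, $t_i\leq\sum_{j>i}h_j/4$. Hence
\[
8e(\nu)\leq1+\sum_i(h_i^2-2h_i)+2\sum_{i<j}h_ih_j=(h-1)^2.
\]
This settles the case $h\leq3$. Otherwise write $h=4a+b$ with $0\leq b\leq3$, and take the slope $1$ with multiplicity $b$ and the slope $1/2$ with multiplicity $4a$. The slope $1/2$ has $g=a$ and $\delta=a(2a-1)$. The slope $1$, if present, has $t=a$. So
\[
e(\nu)=a(2a-1)+ab=\frac{(h-1)^2-(b-1)^2}{8}=\Bigl\lfloor\frac{(h-1)^2}{8}\Bigr\rfloor.\qedhere
\]
\end{proof}

\section{Extension properties on $p$-closed log schemes}\label{sec 4}

In this section, $S$ is a reduced fs log scheme which locally has finitely many irreducible components. Then $\cM_S^{\gp}$ has no $p$-torsion, since neither $\cO_S^\times$ nor $\cM_S^{\gp}/\cO_S^\times$ has any. These hypotheses pass to strict \'etale $S$-schemes, as do normality and $p$-closedness.

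\begin{ex}\label{examples}
(1) If $S$ is log regular, then $S$ is normal and $\cM_S^{\gp}=j_*\cO^\times$, where $j$ is the inclusion of the locus of trivial log structure (\cite[Theorems 4.1 and 11.6]{kat94}, \cite[Proposition 2.6]{niz06}). On a normal scheme, a rational function whose $p$-th power is a unit is a unit. So $S$ is $p$-closed.

(2) Equip any integral normal scheme with the log structure sending all non-zero elements of $\bN^r$ to $0$. Then $\cM^{\gp}=\cO^\times\oplus\bZ^r$, so it is $p$-closed. For $r>0$, it is nowhere log regular.

(3) Equip a discrete valuation ring with the chart $\bN\ni1\mapsto\pi^n$, where $\pi$ is a uniformizer and $n\geq1$. Sections of $\cM^{\gp}$ are the non-zero rational functions with valuations divisible by $n$. So this log scheme is $p$-closed if and only if $p\nmid n$, while it is log regular only for $n=1$. The case $n=p$ is the counterexample in \cite[Remark 4.6]{ino}.
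\end{ex}

\begin{lem}\label{points}
Suppose that $S$ is normal and $p$-closed. Let $U\subset S$ be a dense open subscheme and $G$ be a log $p$-divisible group over $S$ with constant Newton polygon. Then $G[p^n](S)\to G[p^n](U)$ is bijective for every $n$.
\end{lem}

\begin{proof}
The Cartier dual $G[p^n]^*$ is an extension of $G^0[p^n]^*$ by the radiciel group $G^{\et}[p^n]^*$. So the \'etale parts of its fibers have constant order, determined by the multiplicity of the slope $1$. By \cite[Lemma 2.21]{ino}, $G[p^n]^*$ is an extension of a classical \'etale group by a classical radiciel one. Dualizing, we obtain an exact sequence
\[
0\to A\to G[p^n]\to B\to0
\]
with $A$ and $B$ classical and $A$ of multiplicative type. The group $A$ has no non-zero sections over reduced schemes. Also $B(S)=B(U)$, since $B$ is finite and $S$ is normal. This proves injectivity.

Let $x\in G[p^n](U)$, and let $b\in B(S)$ extend its image. The fiber over $b$ is a Kummer log flat $A$-torsor which is trivial over $U$, and it suffices to show that it has a section. As sections are unique, we may work \'etale locally. Then $A$ is a product of groups $\mu_{p^a}$, and we may treat the factors separately.

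\'Etale locally, every Kummer log flat $\mu_{p^a}$-torsor is the torsor of $p^a$-th roots of a section $q$ of $\cM_S^{\gp}$. Over a locally noetherian base, this follows from the Kummer sequence and Hilbert 90 \cite[Proposition 4.2 and \S5]{kat21}. In general, the torsor is locally given by a cocycle on a cover of finite presentation, so it comes from a noetherian base by \cite[Appendix A]{ino}.

Our torsor is trivial over $U$, so $q|_U=y^{p^a}$ for some $y$. By $p$-closedness, $q=q_1^p$ for some $q_1$. Since there is no $p$-torsion, $q_1|_U=y^{p^{a-1}}$. Repeating this, we find that $q$ is a $p^a$-th power.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
(1)$\Rightarrow$(2). We may assume that $T=S$ and that it is integral. Let $f_U\colon G|_U\to H_U$ be the given isogeny. By Corollary \ref{classical ext}, $\Ker f_U^0$ extends to a subgroup of $G^0$ with completely slope divisible quotient. Dividing $G$ by it, we may assume that $G^0$ is completely slope divisible and that $f_U^0$ is an isomorphism.

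By Corollary \ref{classical ext} again, $\Ker f_U^{\et}$ extends to a finite \'etale subgroup $E\subset G^{\et}[p^n]$ for some $n$. By Proposition \ref{inoue} (3), $\Ker f_U$ is the image of a homomorphism $\iota_U\colon E|_U\to G[p^n]|_U$ lifting the inclusion of $E|_U$. Lemma \ref{points} over $E$ extends $\iota_U$ to a morphism $\iota\colon E\to G[p^n]$. The injectivity in the lemma, over $E\times_SE$, shows that $\iota$ is a homomorphism. The injectivity for $G^{\et}$ shows that $\iota$ lifts the inclusion of $E$.

So $H=G/\iota(E)$ is an extension of $G^{\et}/E$ by $G^0$. It is completely slope divisible, and $G\to H$ extends $f_U$. Each of the three extensions made above is unique, so the extension of $f_U$ is unique.

(2)$\Rightarrow$(1). We first prove $p$-closedness, using the groups of \cite[Remark 4.6]{ino}. Let $q\in\Gamma(T,\cM_T^{\gp})$ be a $p$-th power on a dense open subscheme $U$. The sheaves
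\[
G[p^n]=\{(y,j)\in\mathbb G_{m,\log}\times\bZ\mid y^{p^n}=q^j\}/\langle(q,p^n)\rangle,
\]
with transition maps $(y,j)\mapsto(y,pj)$, form a log $p$-divisible group $G$ (cf.~\cite[Example 2.11]{ino}). It is an extension of $\bQ_p/\bZ_p$ by $\mu_{p^\infty}$, and the fiber of $G[p]$ over $1/p$ is the sheaf of $p$-th roots of $q$. A root over $U$ generates a subgroup $\bZ/p\subset G|_U$, and the quotient is completely slope divisible. Let $f$ extend this isogeny. Then $\Ker f^0=0$ and $\Ker f^{\et}=p^{-1}\bZ/\bZ$, since their orders are locally constant. By Proposition \ref{inoue} (3), $1/p$ lifts to a section of $G[p]$. So $q$ is a $p$-th power.

Next, suppose that $S$ is not geometrically unibranch. Then some affine \'etale $T\to S$ has two distinct irreducible components which meet. Let $U$ be the set of points lying on only one component. Consider the isogeny of $\bQ_p/\bZ_p$ over $U$ which is $p$ on the first component and $1$ elsewhere. It cannot extend, because degrees are locally constant.

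Hence $S$ is geometrically unibranch, and its normalization is a universal homeomorphism. The normalization induces an isomorphism on perfections \cite[Lemma 3.8]{bs17}, so each of its functions locally has a $p^n$-th power in $\cO_S$. It remains to show that a rational function $y$ with $y^p\in\cO_S$ lies in $\cO_S$. Working locally and replacing $y$ by $1+y$ if necessary, we may assume that $y^p$ is a unit. By $p$-closedness, it has a $p$-th root in $\cM_S^{\gp}$. This root lies in $\cO_S^\times$ because $\cM_S^{\gp}/\cO_S^\times$ is torsion-free, and it equals $y$ because $S$ is reduced.
\end{proof}

\section{Slope filtrations over general bases}\label{sec 5}

In this section, $S$ is a qcqs fs log scheme and $G$ is a log $p$-divisible group over $S$ with constant Newton polygon. Put $X=G^0$ and $Z=\mathring S^{\pf}$.

\begin{lem}\label{perfection}
If $X_Z$ has an isogeny to a completely slope divisible group, then so does $G$.
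\end{lem}

\begin{proof}
The isogeny is a $Z$-point of a finite disjoint union of schemes $Q_{s,n}(X)$. These are of finite presentation over $\mathring S$, and $Z$ is the limit of copies of $\mathring S$ along Frobenius. So the point comes from an isogeny $X^{(p^a)}\to Y$ over $\mathring S$, for some $a$, with $Y$ completely slope divisible. Let $B$ be the kernel of its composite with $\Fr^a\colon X\to X^{(p^a)}$. Then $G/B$ is completely slope divisible by Proposition \ref{inoue}.
\end{proof}

\begin{construction}\label{local system}
Let $s$ be the least common denominator of the slopes. For $\Spec R$ in the pro-\'etale site of $Z$, the ring $R$ is perfect. Let $M(X_R)$ be the Dieudonn\'e module of $X_R$ over $W(R)$, and put
\[
\bV_i(R)=\{x\in M(X_R)[1/p]\mid V^sx=p^{s\lambda_i}x\},\qquad\bV(G)=\bigoplus_i\bV_i.
\]
By \cite[Proposition 4.3.13 and its proof]{cs17}, a $p$-divisible group with constant Newton polygon over a perfect scheme is pro-\'etale locally isogenous to the base change of a group $X_0$ over $\overline{\bF}_p$. Let $\bigoplus N_i$ be the isocrystal of $X_0$, and let $C_i\subset N_i$ be the fixed space of $p^{-s\lambda_i}V^s$. It is a finite-dimensional $\bQ_p$-vector space which spans $N_i$.

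The equation $\sigma^s(x)=p^ax$ has no non-zero solution in $W(R)[1/p]$ if $a\neq0$. For $a=0$ and $R$ over $\overline{\bF}_p$, its solutions are the continuous maps $\Spec R\to W(\bF_{p^s})[1/p]$. So $\bV_i$ is locally the sheaf of continuous maps to $C_i$, and $\bV(G)$ is a $\bQ_p$-local system. A \emph{$\bZ_p$-lattice} in it is a $\bZ_p$-local system $\bL\subset\bV(G)$ with $\bL[1/p]=\bV(G)$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{thm C} (1)]
Suppose that $G$ is isogenous to a completely slope divisible group. Since $\bV(G)$ is an isogeny invariant, we may assume that $X$ is completely slope divisible. Pro-\'etale locally, there is an isogeny $X_{0,R}\to X_R$. It is an $R$-point of some $Q_{s',n}(X_0)$, which is finite over $\overline{\bF}_p$. As $R$ is reduced, this point is locally constant. So $X$ is pro-\'etale locally isomorphic to a constant group, and $\bigoplus_i(\bV_i\cap M(X))$ is a $\bZ_p$-lattice.

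Conversely, let $\bL$ be a $\bZ_p$-lattice. Choose finitely many affines $\Spec R$ covering $Z$ in the pro-\'etale topology, on each of which $X$ is isogenous to some $X_{0,R}$. The set of lattices in $\bigoplus C_i$ is discrete, so we may assume that on each of them $\bL$ is given by a single lattice $C'\subset\bigoplus C_i$.

Let $P_i\subset N_i$ be the Dieudonn\'e module generated by $C'\cap C_i$. It is a lattice with $V^sP_i=p^{s\lambda_i}P_i$. So $\bigoplus P_i$ defines a quasi-isogeny from $X_R$ to an $s$-divisible group. Its fiber at a geometric point is determined by the stalk of $\bL$, independently of all choices.

Multiply all these quasi-isogenies by one power of $p$ so that they become isogenies. They give points of the separated scheme $\coprod_nQ_{s,n}(X)$. These points agree on the overlaps of the cover, because they agree at geometric points and the overlaps are reduced. Hence they descend to $Z$, and Lemma \ref{perfection} applies.
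\end{proof}

\begin{proof}[Proof of Theorem \ref{thm C} (2)]
Suppose that $S$ is geometrically unibranch. Let $T'\to\mathring T$ be the base change of the normalization of $\mathring S$. Then $T'$ is a finite disjoint union of integral normal schemes. The map is a universal homeomorphism, so $T'^{\pf}=\mathring T^{\pf}$ by \cite[Lemma 3.8]{bs17}. The conclusion follows from Theorem \ref{thm A} over $T'$ and Lemma \ref{perfection}.

For the converse, we use a gluing construction in the spirit of \cite[Example 4.2]{oz02}. If $S$ is not geometrically unibranch, there is an \'etale map $\Spec R\to\mathring S$ such that two distinct minimal primes $\mathfrak p,\mathfrak q$ of $R$ lie in one maximal ideal $\mathfrak m$. Choose $a\notin\mathfrak p$ lying in all the other minimal primes, and $b\in\mathfrak p\setminus\mathfrak q$. Replacing them by powers, we may assume that $ab=0$. Put
\[
T=\Spec R[y,z]/(z^2-z-(a+b)y).
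\]
It is smooth over $R$, since $(2z-1)^2=1+4(a+b)y$. The preimages $T_{\mathfrak p}$ and $T_{\mathfrak q}$ of $\Spec R/\mathfrak p$ and $\Spec R/\mathfrak q$ are integral, because they are flat over these schemes and their generic fibers are affine lines.

Let $X_2$ be a formal group of dimension $1$ and height $3$ over $\bF_p$, and let $X_1$ be its dual. Their slopes are $1/3$ and $2/3$. The subgroups $\Ker(\mathrm{Ver})\subset X_1$ and $\Ker(\Fr)\subset X_2$ are isomorphic to $\alpha_p$, and $X_i/\alpha_p\cong X_i$.

We define a $p$-divisible group $X$ first in the case $R=\bF_p[a,b]/(ab)$, and then over $T$ by base change. On $b=0$, take $(X_1\times X_2)/\alpha_p$, where $\alpha_p$ is embedded by $(z,1-z)$. On $a=0$, take $X_1\times X_2$. The intersection $a=b=0$ is the disjoint union of the loci $z=0$ and $z=1$. There the first group is $X_1\times(X_2/\alpha_p)$, respectively $(X_1/\alpha_p)\times X_2$. We glue by the isomorphisms $X_i/\alpha_p\cong X_i$, using Milnor patching at each finite level.

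Suppose that $X\to Y$ is an isogeny over $T$ and that $Y$ has a slope filtration $0\subset Y_1\subset Y$. The group $Y$ is classical by Proposition \ref{inoue}. Over each of $T_{\mathfrak p}$ and $T_{\mathfrak q}$, the construction gives an isogeny $X_1\times X_2\to X\to Y$. Over an integral base, homomorphisms respect slope filtrations. So we obtain isogenies $X_1\to Y_1$ over $T_{\mathfrak p}$ and over $T_{\mathfrak q}$, each of constant degree. The ratio of the two degrees is $1$ at a point over $\mathfrak m$ with $z=0$, and it is $p$ at a point over $\mathfrak m$ with $z=1$. This is a contradiction. Thus $X$ is not isogenous to any group with a slope filtration, and in particular not to a completely slope divisible one.
\end{proof}

\end{document}
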